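\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Refine}{\textup{\texttt{Refine}}}
\newcommand{\Partition}{\textup{\texttt{Partition}}}

\title{Optimal Bounds for Clustering under the Proximity Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kumar and Kannan showed that if all but $\eps n$ of $n$ points satisfy a ``proximity condition'' with margin of order $k$, the number of clusters, then all but $O(k^2\eps n)$ points can be classified correctly. The margin is measured in units given by the spectral norm of the noise. Awasthi and Sheffet reduced the required separation of the centers to order $\sqrt k$. We determine the best possible error in terms of the margin $c$, the number $k$ and the fraction $\eps$, up to absolute constants in the error and in the ranges of $c$, and we attain it in polynomial time. The cluster sizes are arbitrary.

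There are two thresholds. Once the separation is of order $\sqrt k$, we misclassify essentially $\eps n$ points, with no factor depending on $k$ and no additive term. Below $\sqrt k$, exact recovery is impossible even if every point satisfies the condition. Nevertheless, if at least half of each cluster satisfies it, we misclassify only $O(n/c^2)$ points for all margins down to order $k^{1/4}$. Below $k^{1/4}$, every algorithm errs on a constant fraction of the points. This last obstruction disappears if the spectral norm is known up to a constant factor: the error is then $O(\eps+1/c^2)\,n$ for every $c$, with no dependence on $k$.
\end{abstract}

\section{Introduction}

Many algorithms for clustering a mixture of distributions use only a few geometric properties of the sample. Kumar and Kannan~\cite{KK10} isolated one such property, which makes sense for any set of points. Let the points be the rows of an $n\times d$ matrix $A$. They are divided into $k$ unknown clusters, and $C$ is the matrix obtained by replacing each point by the mean of its cluster. For a cluster of size $n_r$, the quantity $\|A-C\|/\sqrt{n_r}$ bounds the standard deviation in every direction, and we use it as the unit of length. Loosely stated, their theorem is:
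\begin{center}
``If, along the lines joining the centers, all but $\eps n$ points are $\Omega(k)$ units closer to their own center than to any other, then we can classify all but $O(k^2\eps n)$ points.''
\end{center}
The number of clusters appears twice, in the margin and in the error. Awasthi and Sheffet~\cite{AS12} allowed a constant margin, provided the centers themselves are $\Omega(\sqrt k)$ units apart. Their error bound has no factor $k^2$, but it has an additive term which does not tend to zero with $\eps$.

One would like to remove $k$ from both places. We show that it can be removed from the error, but not from the hypothesis, and we find what is true in its place:
\begin{center}
``Separation $\sqrt k$ is necessary and sufficient to classify all but about $\eps n$ points.\\
Margin $k^{1/4}$ is necessary and sufficient to classify $99\%$ of the points.\\
If $\|A-C\|$ is known, a constant margin suffices for $99\%$.''
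\end{center}

The two exponents have a simple explanation. Suppose a cluster is surrounded by $m$ others, lying in many orthogonal directions. We can distribute its points among these neighbours at little cost in spectral norm, since each direction carries only about a $1/m$ share of the displacement. When $m$ is large compared to the square of the margin $c$, the clusterings before and after this operation can both satisfy the proximity condition. This gives the threshold $\sqrt k$. The operation also frees a center. We may use it to cut a very large cluster in two, but only if the spectral norms of the two clusterings differ by a factor of about $c$. This requires $m\approx c^4$ and gives the threshold $k^{1/4}$.

Below $\sqrt k$, therefore, no algorithm can begin by locating all $k$ centers, as those of \cite{KK10,AS12} do. Our main technical result (Theorem~\ref{thm:sdp}) avoids centers altogether. It analyses a semidefinite program which looks simultaneously for a fractional clustering of small spectral norm and for a quadratic form of small trace that separates the pairs which are not clustered together. The first requirement prevents true clusters from being merged, and the second prevents them from being split. For every configuration of centers, the resulting error bound is optimal up to a constant factor and an additive $O(k^2)$, even among algorithms that are told the centers.

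\section{Preliminaries and the Main Theorem}

We write $\|M\|$ and $\|M\|_F$ for the spectral and Frobenius norms of a matrix, and $|v|$ for the length of a vector. The outer product of $v$ with itself is $v^{\otimes2}$, and $|v|_Q^2=\tr(Qv^{\otimes2})$ for $Q\succeq0$. The points $A_1,\ldots,A_n$ are partitioned into $k\ge2$ clusters $T_1,\ldots,T_k$, of sizes $n_r$ and with distinct means $\mu_r$. For $i\in T_r$, let $C_i=\mu_r$. Put
\[
E=A-C,\qquad \sigma=\|E\|,\qquad \Delta_{rs}=\Big(\frac1{\sqrt{n_r}}+\frac1{\sqrt{n_s}}\Big)\sigma,\qquad
D_{rs}=|\mu_r-\mu_s|,\qquad D_r=\min_{s\ne r}D_{rs}.
\]
Unlike in \cite{KK10}, $\Delta_{rs}$ contains no factor of $k$.

\begin{defn}
A point $A_i\in T_r$ satisfies the \emph{proximity condition with margin $c$}, or is \emph{$c$-good}, if for every $s\neq r$ its projection on the line through $\mu_r$ and $\mu_s$ is closer to $\mu_r$ than to $\mu_s$ by at least $c\Delta_{rs}$. Equivalently, for every $s\ne r$,
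\begin{equation}\label{eq:good}
D_{rs}\ge c\Delta_{rs}\qquad\text{and}\qquad E_i\cdot(\mu_s-\mu_r)\le \tfrac12D_{rs}(D_{rs}-c\Delta_{rs}).
\end{equation}
The centers are \emph{$\gamma$-separated} if $D_{rs}\ge\gamma\Delta_{rs}$ for all $r\neq s$.
\end{defn}

If every cluster has a $c$-good point, the centers are $c$-separated. If the centers are $\gamma$-separated, then $n_rD_r^2\ge\gamma^2\sigma^2$ for all $r$.

The \emph{distance} between two partitions is the least number of points that do not lie in a matched pair of parts, over all matchings between their parts. It is a metric, and can be computed by bipartite matching. The number of points that a partition \emph{misclassifies} is its distance from $T_1,\ldots,T_k$. Constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are absolute, and $c_0$ is a large enough absolute constant.

\begin{theorem}\label{thm:main}
Let $c\ge1$ and $\eps\ge0$. In each of the following cases, a polynomial time algorithm partitions the points into at most $k$ parts with the stated guarantee.
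\begin{enumerate}
\item[(a)] The input is $A$ and $k$. If the centers are $\gamma$-separated with $\gamma\ge c_0\sqrt k$, and all but $\eps n$ points are $c$-good, then the number of misclassified points is at most
\[
\Big(1+O\Big(\frac{k}{c^2\gamma^2}\Big)\Big)\,\eps n .
\]
\item[(b)] The input is $A$ and $k$. If $c\ge c_0k^{1/4}$ and at least half of the points of each cluster are $c$-good, then $O(n/c^2)$ points are misclassified.
\item[(c)] The input is $A$, $k$ and a number $t$ with $\sigma\le t=O(\sigma)$. If all but $\eps n$ points are $c$-good, then $O(\eps n+n/c^2)$ points are misclassified. If the centers are $c$-separated, then $O(n/c^2)$ points are misclassified.
\end{enumerate}
\end{theorem}

None of the algorithms is told $c$, $\gamma$ or $\eps$. The next theorem shows that the bounds cannot be improved. If an input has two admissible clusterings at distance $e$, then any algorithm, whatever its running time, misclassifies at least $e/2$ points in expectation for one of them.

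\begin{theorem}\label{thm:lower}
Let $c\ge1$ and $k\geq 2$. In each case below, there are arbitrarily large point sets having two $k$-clusterings with the stated properties.
\begin{enumerate}
\item[(i)] If $c\le k^{1/4}/3$: all points are $c$-good in both, and their distance is at least $2n/5$.
\item[(ii)] If $c\le\sqrt k/9$: all points are $c$-good in both, they have the same $\sigma$, and their distance is at least $n/(80c^2)$.
\item[(iii)] If $c\le\sqrt k/9$ and $\eps>0$: in both, the centers are $c$-separated and all but $\eps n$ points are $c$-good. Their distance is at least $2n/5$.
\item[(iv)] If $0<\eps\le1/(10c^2)$: in both, all but $\eps n$ points, and at least half of each cluster, are $c$-good. They have the same $\sigma$, and their distance is $\lfloor\eps n\rfloor$.
\end{enumerate}
Moreover, in case (iv) every partition of the points is at distance at least $\lfloor \eps n\rfloor$ from some $k$-clustering in which all but $\eps n$ points, and at least half of each cluster, are $c$-good.
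\end{theorem}

By (ii), the separation $\sqrt k$ in Theorem~\ref{thm:main}(a) is necessary even when $\eps=0$. By the last statement, the leading constant $1$ there is optimal for deterministic algorithms. By (i), the exponent $1/4$ in part (b) is optimal. By (iii), the hypothesis of (b) on each cluster cannot be replaced by center separation together with a bound $\eps n$, $\eps>0$, on the total number of bad points.

\section{Previous Work}

In our notation, the main theorem of Kumar and Kannan~\cite{KK10} takes $c=\Omega(k)$ and misclassifies $O(k^2\eps n)$ points. Their proof uses the fact that all pairs of centers are $\Omega(k)$-separated, which we have made an explicit hypothesis. Their algorithm solves $k$-means approximately in the SVD subspace and then runs Lloyd's iterations.

Awasthi and Sheffet~\cite{AS12} work with separation $\gamma=\Omega(\sqrt k)$. From this alone, they classify all but an $O(k/\gamma^2)$ fraction of each cluster. For this they can also replace $\sqrt k\,\sigma$ by $\|E\|_F$ when the latter is smaller, a variant we do not consider. With a constant margin in addition, their bound is $(\eps+O(k^2/\gamma^4))n$, and they obtain exact recovery when $\eps=0$. Li, Li, Ling, Strohmer and Wei~\cite{LLLSW} show that the Peng--Wei relaxation of $k$-means~\cite{PW07} is exact under a proximity condition which is implied by $c>\sqrt k$ and $\eps=0$. They also give a necessary condition, which concerns that particular relaxation. Cohen-Addad and Schwiegelshohn~\cite{CS17} analyse local search under this notion of center separation. Sinop~\cite{Sin15} obtains guarantees independent of $k$ for a different problem, in which $A$ has $k$ orthonormal columns and $\|A-C\|$ is small.

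If all clusters have size $\Theta(n/k)$, an error of order $n/c^2$ is what one gets from the standard inequality~\eqref{eq:svd} below. The difficulty in parts (b) and (c) lies in clusters of unequal sizes.

For mixtures with bounded covariance, Diakonikolas, Kane, Kongsgaard, Li and Tian~\cite{DKKLT} and Diakonikolas, Kane, Lee and Pittas~\cite{DKLP} cluster at a separation of about $1/\sqrt{w_{\min}}$ standard deviations, where $w_{\min}$ is the smallest mixing weight. In the latter paper the separation of a pair depends on the variances of that pair only, and the authors observe that the clustering is then not identifiable. In their example a spare center can be spent in either of two places. Our lower bounds use this device as well, but must respect a separation measured by the spectral norm of the whole data set. Bhattacharyya, Kannan and Kumar~\cite{BKK} determine $k$ from the data, under a separation polynomial in $1/w_{\min}$ and a condition excluding tight sub-clusters.

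\section{Our Contributions}

Consider clusterings in which all but $\eps n$ points, and at least half of each cluster, are $c$-good. Theorems~\ref{thm:main} and~\ref{thm:lower} give the optimal worst-case fraction of misclassified points:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
Input & $1\le c\le k^{1/4}/3$ & $c_0k^{1/4}\le c\le\sqrt k/9$ & $c\ge c_0\sqrt k$\\ \hline
$A$, $k$ & $\Theta(1)$ & $\Theta(1/c^2)$ & $\Theta(\min\{\eps,1/c^2\})$\\
$A$, $k$, $\sigma$ & $\Theta(1/c^2)$ & $\Theta(1/c^2)$ & $\Theta(\min\{\eps,1/c^2\})$
\end{tabular}
\end{center}
We do not determine the constants at which the two transitions occur. In comparison with earlier work:
\begin{itemize}
\item Under the hypothesis of \cite{KK10}, the error drops from $O(k^2\eps n)$ to $(1+O(k^{-3}))\eps n$. At the separation of \cite{AS12}, the additive term is replaced by one proportional to $\eps$.
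\item For approximate recovery, the scale $\sqrt k$ of \cite{AS12,LLLSW} drops to $k^{1/4}$, and to a constant when $\sigma$ is known.
\item When $\sigma$ is known, Theorem~\ref{thm:sdp} needs no separation hypothesis and tolerates arbitrary outliers. Theorem~\ref{thm:instance} gives a matching lower bound for each configuration of centers.
\end{itemize}

We use several known ideas. The base case in Section~\ref{sec:a}, and the scheme of bounding misclassified points and errors of centers in terms of each other, are from \cite{KK10,AS12}. Lemma~\ref{lem:robust} is a form of robust mean estimation under bounded covariance \cite{DKKLMS,SCV18}, which we prove for completeness. The matrix $Z$ in Section~\ref{sec:c} relaxes the normalized cluster matrix of \cite{PW07}. The quantity $\tau$ there is a variant of the objective used in \cite{MMV18} for labelled data, and the greedy rounding follows \cite{CKMN01}. We adapt to unknown parameters in the manner of Lepskii~\cite{Lep90}.

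\section{Proof of Theorem~\ref{thm:main}}

We treat the SVD and square roots as exact. Semidefinite programs need only be solved to the accuracy stated, which the ellipsoid method does in polynomial time~\cite{GLS88}. For $k$-means we use any constant factor approximation, such as \cite{KMNPSW}.

Let $\hat A$ be a best approximation to $A$ of rank at most $k$. Since $C$ has rank at most $k$ and $\hat A-C$ has rank at most $2k$, we have the standard bounds~\cite{McS01}
\begin{equation}\label{eq:svd}
\|A-\hat A\|\le\sigma,\qquad \|\hat A-C\|_F^2\le 2k\,(2\sigma)^2=8k\sigma^2 .
\end{equation}
We shall also need an estimate of the mean which is not affected by a few foreign points. Fix $\beta=10^{-6}$. Call a nonempty set $S$ of points \emph{pure for $r$} if $|S\cap T_r|\ge(1-\beta)|S|$.

\begin{lemma}\label{lem:robust}
Given only a set $S$ of $m$ points, we can compute in polynomial time a vector $\theta(S)$ with the following properties. If $S$ is pure for $r$, then $|\theta(S)-\mu_r|\le6\sigma/\sqrt m$. If $|S\triangle T_r|\le\beta m$, then $|\theta(S)-\mu_r|\le\sigma/(70\sqrt m)$.
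\end{lemma}
\begin{proof}
Choose weights $W_{ij}\in[0,1]$, $i,j\in S$, of total at least $(1-2\beta)m^2$, which minimize $\|\sum W_{ij}(A_i-A_j)^{\otimes2}\|$ within a factor $2$. Let $R=\{i:\sum_jW_{ij}\ge m/2\}$, so that $|R|\ge(1-4\beta)m$. Let $\theta(S)$ be the mean of $R$.

Suppose $S$ is pure for $r$. For any set $U$ and vector $\mu$,
\begin{equation}\label{eq:pairs}
\sum_{i,j\in U}(A_i-A_j)^{\otimes2}\preceq 2|U|\sum_{i\in U}(A_i-\mu)^{\otimes2},
\end{equation}
with equality when $\mu$ is the mean of $U$. So the indicator of $(S\cap T_r)^2$ is a feasible choice of value at most $2m\sigma^2$, and $W$ has value at most $4m\sigma^2$. Fix a unit vector $v$ and put $a_i=(A_i-\mu_r)\cdot v$. For $i\in R$ we have $\sum_{j\in S\cap T_r}W_{ij}\ge0.4m$. Since $a_i^2\le2(a_i-a_j)^2+2a_j^2$, this gives
\[
0.4m\,a_i^2\le2\sum_{j}W_{ij}(a_i-a_j)^2+2\sigma^2 .
\]
Summing over $R$, we get $\sum_{i\in R}a_i^2\le25\sigma^2$. By Cauchy--Schwarz, $|\theta(S)-\mu_r|\le5\sigma/\sqrt{|R|}\le6\sigma/\sqrt m$.

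If $|S\triangle T_r|\le\beta m$, then $S$ is pure for $r$ and $|R\triangle T_r|\le5\beta m$. As $\sum_{i\in T_r}a_i=0$,
\[
\Big|\sum_{i\in R}a_i\Big|\le5\sigma\sqrt{|R\setminus T_r|}+\sigma\sqrt{|T_r\setminus R|}\le6\sigma\sqrt{5\beta m}.
\]
Dividing by $|R|$ gives the second bound.
\end{proof}

\subsection{Separation $\sqrt k$: proof of part (a)}\label{sec:a}

The mean $\eta_r$ of a current cluster becomes exact as the number of errors goes to zero, but bad points may shift it by more than the margin. The robust estimate $\theta_r$ is always within the margin, but does not become exact. We would like to use $\theta_r$ just for those clusters where the two differ by more than about $\sigma/\sqrt{n_r}$. Since $\sigma$ is unknown, we try all thresholds, and let each point use the first one which gives it an unambiguous label.

Say that a tuple $z=(z_1,\ldots,z_k)$ of vectors \emph{admits} the label $r$ for $A_i$ if
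\begin{equation}\label{eq:admit}
(A_i-\theta_r)\cdot(z_s-z_r)<\tfrac12|\theta_s-\theta_r|^2\qquad\text{for all }s\ne r .
\end{equation}
The algorithm is described in Figure~\ref{fig:refine}.

\begin{figure}[htb]
\fbox{\begin{minipage}{0.97\textwidth}
\begin{enumerate}
\item (\textbf{Base case}) Solve $k$-means approximately on the rows of $\hat A$, and let $\ell_0(i)\in\{1,\ldots,k\}$ be the label given to $i$. Put $m_r=|\ell_0^{-1}(r)|$ and $\theta_r=\theta(\ell_0^{-1}(r))$.
\item Starting from $\ell=\ell_0$, repeat $\lceil\log_2n\rceil+1$ times:
\begin{enumerate}
\item[(i)] Let $\eta_r$ be the mean of $S_r=\ell^{-1}(r)$. Order the indices $r$ by decreasing $\sqrt{m_r}\,|\eta_r-\theta_r|$. For $j=0,\ldots,k$, let $z^j_r=\theta_r$ for the first $j$ indices in this order, and $z^j_r=\eta_r$ for the others.
\item[(ii)] For each $i$, find the least $j$ such that $z^j$ admits exactly one label for $A_i$, and let the new $\ell(i)$ be this label. If there is no such $j$, let it be $\ell_0(i)$.
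\end{enumerate}
\end{enumerate}
\end{minipage}}
\caption{Algorithm \Refine}\label{fig:refine}
\end{figure}

\begin{lemma}[Base Case]\label{lem:base}
After renaming the labels, $\sum_i|\mu_{\ell_0(i)}-C_i|^2\le K_0k\sigma^2$ for an absolute constant $K_0$.
\end{lemma}
\begin{proof}
Let $C'_i$ be the center to which $\hat A_i$ is assigned. By \eqref{eq:svd} and the triangle inequality, $\|C'-C\|_F^2=O(k\sigma^2)$. Averaging over $T_r$, some center $\nu_r$ satisfies $|\nu_r-\mu_r|=O(\sigma\sqrt{k/n_r})\le D_r/4$. These $k$ centers are distinct, so there are no others. If $i\in T_r$ is assigned to $\nu_s$ with $s\ne r$, then $|C'_i-C_i|\ge\frac34D_{rs}$. The lemma follows.
\end{proof}

Call a labelling $\ell$ \emph{rough} if $\sum_i|\mu_{\ell(i)}-C_i|^2\le(K_0+18)k\sigma^2$. Write $b_r=|S_r\triangle T_r|$.

\begin{lemma}\label{lem:means}
If $\ell$ is rough, then for all $r$ we have $b_r\le\beta n_r/2$ and
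\[
|\eta_r-\mu_r|=O\big(\sigma\sqrt{kb_r}/n_r\big),\qquad |\eta_r-\mu_r|\le D_r/100 .
\]
\end{lemma}
\begin{proof}
Each point of $S_r\triangle T_r$ contributes at least $D_r^2$ to the sum defining roughness. So $b_r=O(k/\gamma^2)\,n_r\le\beta n_r/2$. Next,
\[
|S_r|(\eta_r-\mu_r)=\Big(\sum_{i\in S_r\setminus T_r}E_i-\sum_{i\in T_r\setminus S_r}E_i\Big)+\sum_{i\in S_r\setminus T_r}(C_i-\mu_r).
\]
The bracket has length at most $\sigma\sqrt{b_r}$. By Cauchy--Schwarz and roughness, the last sum has length $O(\sigma\sqrt{kb_r})$. Finally, $\sigma\sqrt{kb_r}/n_r=O(k/\gamma^2)D_r$, and $c_0$ is large.
\end{proof}

Since $\ell_0$ is rough, $m_r\ge(1-\beta/2)n_r$, and Lemma~\ref{lem:robust} gives
\begin{equation}\label{eq:theta}
|\theta_r-\mu_r|\le\frac{\sigma}{70\sqrt{m_r}}\le\frac{\sigma}{60\sqrt{n_r}}\le\frac{D_r}{100}.
\end{equation}

\begin{lemma}\label{lem:rough}
Every labelling produced by \Refine\ is rough.
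\end{lemma}
\begin{proof}
Assume that the current labelling is rough. Let $\Pi$ be the projection on the span of all the $\eta_r$ and $\theta_r$. Suppose that $z=z^j$ admits the label $s\neq r$ for $A_i\in T_r$. Then
\[
E_i\cdot(z_r-z_s)<\tfrac12|\theta_r-\theta_s|^2-(\mu_r-\theta_s)\cdot(z_r-z_s)\le-0.4D_{rs}^2,
\]
because $\theta_r-\theta_s$, $\mu_r-\theta_s$ and $z_r-z_s$ are all within $D_{rs}/50$ of $\mu_r-\mu_s$. Hence $|E_i\Pi|\ge D_{rs}/3$. So the points which receive an admitted label contribute at most $9\|E\Pi\|_F^2\le18k\sigma^2$ to the new sum. The others contribute at most $K_0k\sigma^2$.
\end{proof}

If $\sigma=0$, a rough labelling is exact and we are done. So assume $\sigma>0$. Let $N\le\eps n$ be the number of points which are not $c$-good.

\begin{theorem}\label{thm:iterate}
If $M$ points have a wrong label before an iteration, then at most $N+qM$ have a wrong label after it, where $q=O(k/(c\gamma)^2)$.
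\end{theorem}
\begin{proof}
Let $J$ be the set of $r$ with $\sqrt{m_r}|\eta_r-\theta_r|>\sigma/35$. It is an initial segment of the order used by the algorithm. By \eqref{eq:theta}, we have $|\theta_r-\mu_r|\le|\eta_r-\mu_r|$ for $r\in J$, and $|\eta_r-\mu_r|\le\sigma/(20\sqrt{n_r})$ for $r\notin J$. This has two consequences. First, as $j$ ranges over $0,\ldots,|J|$, the vector $z_r^j-\mu_r$ takes at most two values, both of length $O(\sigma\sqrt{kb_r}/n_r)$. Second,
\begin{equation}\label{eq:last}
|z^{|J|}_r-\mu_r|\le\frac{\sigma}{20\sqrt{n_r}}\qquad\text{for all }r.
\end{equation}

Call $A_i$ \emph{stable} if $|E_i\cdot(z^j_r-\mu_r)|\le c\gamma\sigma^2/(4n_r)$ for all $r$ and all $j\le|J|$. Since $\sum_i(E_i\cdot v)^2\le\sigma^2|v|^2$ for every $v$, and $\sum_rb_r=2M$, the number of points which are not stable is at most
\[
\sum_r2\sigma^2\cdot O\Big(\frac{\sigma^2kb_r}{n_r^2}\Big)\cdot\frac{16n_r^2}{c^2\gamma^2\sigma^4}=O\Big(\frac{kM}{c^2\gamma^2}\Big).
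\]
It remains to show that a stable $c$-good point $A_i\in T_r$ receives the label $r$.

Fix $s\ne r$ and $z=z^j$ with $j\le|J|$. Write $D=D_{rs}$ and $\Delta=\Delta_{rs}\le D$. We have $D\Delta\ge\gamma\Delta^2\ge\gamma\sigma^2(1/n_r+1/n_s)$. So \eqref{eq:good} and stability give
\[
E_i\cdot(z_s-z_r)\le\frac{D^2}2-\frac{cD\Delta}2+\frac{cD\Delta}4\le\frac{D^2}2-\frac{D\Delta}4 .
\]
Using \eqref{eq:theta} and $|z_s-z_r|\le1.02D$, we get
\[
g:=(A_i-\theta_r)\cdot(z_s-z_r)\le\frac{D^2}2-\frac{D\Delta}5,
\qquad
\Big|\frac{|\theta_s-\theta_r|^2}2-\frac{D^2}2\Big|\le\frac{D\Delta}{50}.
\]
Thus every $z^j$ with $j\le|J|$ admits $r$. For $j=|J|$, inequalities \eqref{eq:theta} and \eqref{eq:last} give $(\theta_s-\theta_r)\cdot(z_s-z_r)\ge D^2-D\Delta/10$, and so
\[
(A_i-\theta_s)\cdot(z_r-z_s)=(\theta_s-\theta_r)\cdot(z_s-z_r)-g\ge\frac{D^2}2+\frac{D\Delta}{10}.
\]
So $z^{|J|}$ admits no label other than $r$. The index $j$ chosen for $A_i$ is therefore at most $|J|$, and the only label admitted at this index is $r$.
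\end{proof}

For large $c_0$ we have $q\le1/2$. After $\lceil\log_2n\rceil+1$ iterations, the number of wrong labels is at most $N/(1-q)+q$. This number is an integer, so it is $0$ if $N=0$. Otherwise it is at most $(1+3q)N$. This proves part (a).

\subsection{Known spectral norm: proof of part (c)}\label{sec:c}

We work in a more general setting. In Theorem~\ref{thm:sdp} and its proof, $T_1,\ldots,T_k$ are disjoint sets which may leave out $b$ points. These are called \emph{outliers} and always count as misclassified. The $\mu_r$ are any distinct vectors, not necessarily the means, and $\sigma$ is the spectral norm of the matrix with rows $E_i=A_i-\mu_r$ ($i\in T_r$, $1\le r\le k$). Define
\[
\tau=\min\{\tr Q:\ Q\succeq0,\ |\mu_r-\mu_s|_Q\ge1\text{ for all }r\ne s\}.
\]
Removing centers does not increase $\tau$, and $\tau=0$ if fewer than two remain.

\begin{lemma}\label{lem:tau}
$\tau\le\sum_rD_r^{-2}$.
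\end{lemma}
\begin{proof}
Number the centers so that $D_1\le\cdots\le D_k$. Let $\Pi_s$ be the projection on the span of the vectors $\mu_r-\mu_1$, $r\le s$, and put $Q=\sum_{s\ge2}D_s^{-2}(\Pi_s-\Pi_{s-1})$. Each difference is a projection of rank at most one, so $\tr Q\le\sum_sD_s^{-2}$. Also $Q\succeq D_s^{-2}\Pi_s$. Hence $|\mu_r-\mu_s|_Q\ge D_{rs}/D_s\ge1$ for $r<s$.
\end{proof}

We now describe the semidefinite program, which depends only on $A$ and a number $t>0$. It has variables $x_{im}$, $y_{ijm}$ and $\alpha_i$, for $i,j,m\in\{1,\ldots,n\}$, and a $d\times d$ matrix $Y$. The intended meaning of $x_{im}=1$ is that the cluster of $i$ has size $m$. That of $y_{ijm}=1$ is that this cluster has size $m$ and contains $j$. Write
\[
X_{ij}=\sum_my_{ijm},\qquad Z_{ij}=\sum_m\frac{y_{ijm}}m .
\]
The program minimizes $2\sum_i\alpha_i+2t^2\tr Y$ subject to
\begin{gather}
0\le y_{ijm}\le x_{im},\qquad\sum_jy_{ijm}=m\,x_{im},\qquad\sum_mx_{im}=1,\label{S1}\\
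Z=Z^T,\qquad\sum_{i,j}Z_{ij}(A_i-A_j)^{\otimes2}\preceq2t^2I,\label{S2}\\
Y\succeq0,\qquad1-X_{ij}\le\alpha_i+\alpha_j+|A_i-A_j|_Y^2\quad\text{for all }i,j.\label{S3}
\end{gather}
By \eqref{S1}, each row $Z_i$ is a probability vector and $X_{ij}\le1$. Then \eqref{S3} gives $\alpha_i\ge0$. The partition into single points, with $\alpha_i=1$ and $Y=I/t^2$, is feasible and satisfies both matrix inequalities strictly. So we may restrict the variables to a bounded region, and find a feasible solution within any additive constant of the optimum. The algorithm is described in Figure~\ref{fig:partition}.

\begin{figure}[htb]
\fbox{\begin{minipage}{0.97\textwidth}
\begin{enumerate}
\item Find a feasible solution of the program whose value is within $1/20$ of the optimum. Let $\rho(i,j)=\frac12\|Z_i-Z_j\|_1$.
\item While points remain, choose a remaining point $p$ which maximizes the size of its \emph{core}, the set of remaining $i$ with $\rho(i,p)\le1/5$. Output the set of remaining $i$ with $\rho(i,p)\le2/5$ as a part, and remove it.
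\end{enumerate}
\end{minipage}}
\caption{Algorithm $\Partition(A,t)$}\label{fig:partition}
\end{figure}

\begin{theorem}\label{thm:sdp}
Let $B=2b+(8\sigma^2+4t^2)\tau$, and let $\cS$ be the output of $\Partition(A,t)$.
\begin{enumerate}
\item[(1)] For every $t>0$, we can delete $O(B)$ points so that each part of $\cS$ lies within a single cluster.
\item[(2)] If $t\ge\sigma$, then $\cS$ misclassifies $O(B)=O(b+t^2\tau)$ points.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $T(i)$ be the cluster containing $i$, with $T(i)=\{i\}$ for an outlier. Give $x^*$ and $y^*$ their intended values for this partition. Then $X^*_{ij}$ is the indicator of $j\in T(i)$, and $Z^*_{ij}=X^*_{ij}/|T(i)|$. Let $Q$ attain $\tau$. Put $Y^*=2Q$, $\alpha_i^*=1$ for outliers, and $\alpha_i^*=4|E_i|_Q^2$ for the other points.

This solution satisfies \eqref{S1}. It also satisfies \eqref{S3}: the only case to check is $i\in T_r$, $j\in T_s$ with $r\ne s$, and then
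\[
1\le\big(|E_i|_Q+|A_i-A_j|_Q+|E_j|_Q\big)^2\le4|E_i|_Q^2+2|A_i-A_j|_Q^2+4|E_j|_Q^2 .
\]
Its value is at most $B$, since $\sum_i|E_i|_Q^2\le\sigma^2\tr Q$. If $t\ge\sigma$, it satisfies \eqref{S2} as well, by \eqref{eq:pairs}.

We now pair the constraints of each solution with those of the other. Define
\[
u_i=\sum_jZ_{ij}(1-X^*_{ij}),\qquad u'_i=\sum_jZ^*_{ij}(1-X_{ij}).
\]
Thus $u_i$ is the mass which $Z_i$ puts outside $T(i)$, and $u_i'$ is the fraction of $T(i)$ which $X_i$ misses. Multiply \eqref{S3} for the starred solution by $Z_{ij}$ and sum. Since $Z$ is doubly stochastic and satisfies \eqref{S2}, we get
\begin{equation}\label{eq:precision}
\sum_iu_i\le2\sum_i\alpha_i^*+2t^2\tr Y^*\le B .
\end{equation}
If $t\ge\sigma$, we may exchange the roles of the two solutions. The computed solution then has value at most $B+1/20$, so
\begin{equation}\label{eq:recall}
\sum_iu'_i\le B+1/20 .
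\end{equation}

To prove (1), delete the outliers and the points with $u_i\ge1/10$. By \eqref{eq:precision}, these are at most $b+10B$ points. Two undeleted points from different clusters have $\rho(i,j)>4/5$, whereas each part has diameter at most $4/5$.

Now let $t\ge\sigma$, and put $h_i=\frac12\|Z_i-Z_i^*\|_1$. We claim that $h_i\le u_i+u'_i$. Let $T=T(i)$ and $p_m=\sum_{j\in T}y_{ijm}$. By \eqref{S1}, both $p_m/m$ and $p_m/|T|$ are at most $x_{im}$. Using $X_{ij}\le1$ for the first inequality, we get
\begin{align*}
1-h_i=\sum_{j\in T}\min\Big\{Z_{ij},\frac1{|T|}\Big\}
&\ge\sum_m\min\Big\{\frac{p_m}m,\frac{p_m}{|T|}\Big\}\\
&\ge\sum_m\Big(\frac{p_m}m+\frac{p_m}{|T|}-x_{im}\Big)=(1-u_i)+(1-u_i')-1 .
\end{align*}
This proves the claim. Call $i$ \emph{typical} if it is not an outlier and $h_i<1/10$. By \eqref{eq:precision} and \eqref{eq:recall}, the number $a$ of other points is at most $b+20B+1/2$. As $a$ is an integer, $a\le2(b+20B)=O(B)$.

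Two typical points have $\rho<1/5$ if they are in the same cluster, and $\rho>4/5$ otherwise. So no part contains typical points of two clusters. Let $T_r^\circ$ be the set of typical points of $T_r$. If it is nonempty, match $T_r$ with the first part that meets $T_r^\circ$. When this part is formed, all of $T_r^\circ$ remains, so the chosen core has at least $|T_r^\circ|$ points. If this core meets $T_r^\circ$, the part contains all of $T_r^\circ$. Otherwise the core has no typical point, and we charge the loss of $T_r^\circ$ to it. The chosen cores are disjoint, so at most $a$ typical points are lost. In all, at most $2a$ points are misclassified.
\end{proof}

A partition with more than $k$ parts can be reduced to $k$ parts at the cost of doubling the error: keep the $k$ largest parts and merge the others into them. Indeed, each discarded part that was matched with a cluster can be paired with a different retained part that was unmatched. The latter is at least as large, and all its points were already counted as errors. We apply this reduction at the end of the algorithms for parts (b) and (c).

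We can now prove part (c). If $t=0$, we group equal points. Otherwise we run $\Partition(A,t)$. If the centers are $c$-separated, Lemma~\ref{lem:tau} gives $\sigma^2\tau\le\sum_rn_r/c^2=n/c^2$, and we apply Theorem~\ref{thm:sdp} with $b=0$. If we only know that all but $\eps n$ points are $c$-good, we regard the points of the clusters that have no good point as outliers. Then $b\le\eps n$, the spectral norm does not increase, and the same bound on $\tau$ holds for the remaining centers.

\subsection{Margin $k^{1/4}$: proof of part (b)}\label{sec:b}

Assume for now that $c$ is known. We first compute an upper bound on $\sigma$ which may be far too large, but which is still small compared with the distances between centers. The idea is to measure the cost of using one center too few. Solve $(k-1)$-means approximately on the rows of $\hat A$, and let $C_i'$ be the center to which $\hat A_i$ is assigned. Put
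\[
F=\|\hat A-C'\|_F^2+k\|A-\hat A\|^2,\qquad\hat\sigma=\frac{4\sqrt F}{c}.
\]

\begin{lemma}\label{lem:scale}
We have $\hat\sigma>0$, and $\sigma\le\hat\sigma\le D_r\sqrt{n_r}/100$ for all $r$.
\end{lemma}
\begin{proof}
Associate each of the $k-1$ computed centers with a nearest true mean. Some $\mu_r$ is associated with none. Let $A_i\in T_r$ be $c$-good, let $C_i'$ be associated with $\mu_s$, and let $v=(\mu_s-\mu_r)/D_{rs}$. Then $(C_i'-\mu_r)\cdot v\ge D_{rs}/2$, and \eqref{eq:good} gives
\[
(C_i'-A_i)\cdot v\ge\frac{c\Delta_{rs}}2\ge\frac{c\sigma}{2\sqrt{n_r}} .
\]
There are at least $n_r/2$ such points. If $\Pi$ is the projection on the span of the true means, we get
\[
\frac{c^2\sigma^2}8\le\|(A-C')\Pi\|_F^2\le2k\|A-\hat A\|^2+2\|\hat A-C'\|_F^2=2F .
\]
So $\sigma\le\hat\sigma$. If $\sigma=0$, then $\hat A=C$ has $k$ distinct rows, so $F>0$ in this case too.

For the upper bound, fix any $r$, and replace $\mu_r$ in $C$ by the nearest other mean. By \eqref{eq:svd}, this is a $(k-1)$-means solution for $\hat A$ of cost at most $16k\sigma^2+2n_rD_r^2$. Since $c^2\sigma^2\le n_rD_r^2$,
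\[
\hat\sigma^2=O\Big(\frac{k\sigma^2+n_rD_r^2}{c^2}\Big)=O\Big(\frac k{c^4}+\frac1{c^2}\Big)n_rD_r^2 .
\]
The lemma follows from $c\ge c_0k^{1/4}$.
\end{proof}

Running \Partition\ with $t=\hat\sigma$ would only give the bound $O(k/c^4+1/c^2)\,n$. To get $O(n/c^2)$, we try smaller values of $t$, and use $\hat\sigma$ to detect when clusters have been split. Say that two parts $S,S'$ of a partition $\cS$ \emph{conflict} if
\[
|\theta(S)-\theta(S')|\le6\hat\sigma\big(|S|^{-1/2}+|S'|^{-1/2}\big).
\]
Give each part a weight equal to its size. Let $w(\cS)$ be the weight of a vertex cover of the conflict graph, computed within a factor $2$ of the minimum~\cite{BE81}.

\begin{lemma}\label{lem:test}
Suppose $\cS$ misclassifies $e$ points. Then $w(\cS)=O(e)$. Further, if deleting $a$ points leaves each part of $\cS$ within a single cluster, then $e\le w(\cS)+a/\beta$.
\end{lemma}
\begin{proof}
Fix an optimal matching of parts with clusters. Call a part \emph{large} if it is matched with some $T_r$, is pure for $r$, and has at least $n_r/2$ points. The unmatched parts have total size at most $e$. The matched parts which are not pure for their cluster have total size at most $e/\beta$. Those with fewer than $n_r/2$ points have total size at most $e$, since for them $|S|\le|T_r\setminus S|$. If large parts $S,S'$, matched with $T_r,T_s$, were to conflict, Lemmas~\ref{lem:robust} and~\ref{lem:scale} would give
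\[
D_{rs}\le12\hat\sigma\big(|S|^{-1/2}+|S'|^{-1/2}\big)\le\frac{12\sqrt2}{100}(D_r+D_s)<D_{rs}.
\]
So the parts which are not large form a vertex cover, and $w(\cS)=O(e)$.

For the second statement, consider a part outside the computed cover which loses at most a $\beta$ fraction of its points in the deletion. It is pure for the cluster containing its other points; match it with this cluster. By Lemma~\ref{lem:robust}, two parts which are pure for the same cluster conflict, so this is a matching. In every part outside the cover, matched or not, the number of errors is now at most $1/\beta$ times the number of deleted points.
\end{proof}

Compute $\cS_t=\Partition(A,t)$ for $t=2^{-j}\hat\sigma$, $0\le j\le\lceil\log_2c\rceil$. Let $t^*$ be the smallest of these values which is at least $\sigma$. Then
\[
t^*\le\max\{2\sigma,\hat\sigma/c\}\le2D_r\sqrt{n_r}/c\qquad\text{for all }r,
\]
and so $(t^*)^2\tau\le4n/c^2$ by Lemma~\ref{lem:tau}. Hence, in Theorem~\ref{thm:sdp}, $B\le48n/c^2$ for all $t\le t^*$. By statement (2) of that theorem and Lemma~\ref{lem:test}, $w(\cS_{t^*})\le K_1n/c^2$ for an absolute constant $K_1$. We output $\cS_t$ for the smallest $t$ with $w(\cS_t)\le K_1n/c^2$. This $t$ is at most $t^*$. By statement (1) and Lemma~\ref{lem:test}, the output misclassifies at most $K_2n/c^2$ points, for an absolute constant $K_2$.

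Finally, we remove the assumption that $c$ is known. Run the above procedure with the margins $c^{(j)}=2^jc_0k^{1/4}$, $j=0,\ldots,L$. Here $e_j=K_2n/(c^{(j)})^2$, and $L$ is the least index with $3e_L<1$. Let $\cS^j$ be the output, taken to be arbitrary if the procedure fails. Choose the largest $j$ such that $\cS^j$ is within distance $2e_l$ of $\cS^l$ for all $l\le j$.

Let $j^*$ be the largest index with $c^{(j^*)}\le c$. For $l\le j^*$, the partition $\cS^l$ misclassifies at most $e_l$ points. So $j^*$ passes the test, and the chosen $j$ is at least $j^*$. By the triangle inequality, $\cS^j$ misclassifies at most $3e_{j^*}$ points. This is less than $1$ if $j^*=L$, and at most $12K_2n/c^2$ otherwise. The proof of Theorem~\ref{thm:main} is complete.

\section{Lower Bounds}

\subsection{Proof of Theorem~\ref{thm:lower}}

Define the \emph{gap} of $A_i\in T_r$ against $T_s$ as
\[
\min\Big\{D_{rs},\ \frac{|A_i-\mu_s|^2-|A_i-\mu_r|^2}{D_{rs}}\Big\}.
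\]
By \eqref{eq:good}, the point is $c$-good if and only if this is at least $c\Delta_{rs}$ for all $s\neq r$.

We build the examples from \emph{pieces}, each clustered separately. The \emph{noise} of a clustered piece is its value of $\|A-C\|^2$. We place the pieces in mutually orthogonal subspaces, and then translate them very far from each other. Then $\sigma^2$ is the largest noise of a piece, and the gaps against clusters in other pieces are as large as we wish. We can raise the number of clusters to $k$ by adding pieces that consist of one point. There are two main pieces.

\paragraph{The star.} For each of the $2m$ vectors $u\in\{\pm e_1,\ldots,\pm e_m\}$, where $e_1,\dots,e_m$ are orthonormal, take $N$ \emph{inner} points at $u$ and $2mN$ \emph{outer} points at $3u$.

In the \emph{open} clustering, all inner points form one cluster, with mean $0$, and the outer points at each location form a cluster. There are $2m+1$ clusters and the noise is $2N$. An inner point $u$ has gap $\min\{3,3-2u\cdot v\}\ge1$ against the cluster at $3v$. The gaps of the outer points are at least $3$.

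In the \emph{closed} clustering, the points at $u$ and $3u$ form a cluster, with mean $\lambda u$, where $\lambda\in[1,3]$ does not depend on $u$. There are $2m$ clusters. The noise is at most $8N$, which is the value obtained by measuring from $3u$ instead of the mean. The point $au$, $a\in\{1,3\}$, has gap $\min\{\lambda,a\}\,|u-v|\ge1$ against the cluster with mean $\lambda v$.

In both clusterings each cluster has at least $2mN$ points. So all points of the star are $c$-good if
\begin{equation}\label{eq:star}
mN\ge2c^2\sigma^2 .
\end{equation}

\paragraph{The dumbbell.} Take $H$ points at each of the positions $\pm\sqrt{p/(2H)}$ on a line. The \emph{merged} clustering has one cluster and noise $p$. The \emph{split} clustering has two clusters and noise $0$, and its points are $c$-good if
\begin{equation}\label{eq:dumbbell}
p\ge2c^2\sigma^2 .
\end{equation}

\paragraph{Proof of (i).} Take a star with $N=1$ and $m=\lceil32c^4\rceil$, and a dumbbell with $p=16c^2$. In the first clustering the star is open and the dumbbell is merged. Then $\sigma^2=16c^2$, and \eqref{eq:star} holds. In the second the star is closed and the dumbbell is split. Then $\sigma^2\le8$, and both \eqref{eq:star} and \eqref{eq:dumbbell} hold. Each uses $2m+2\le68c^4\le k$ clusters. Their distance is at least $H$, and $H/n\to1/2$ as $H\to\infty$.

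\paragraph{Proof of (ii).} Take two identical stars with $m=\lceil16c^2\rceil$. Open one and close the other, in either order. Both clusterings use $4m+1\le69c^2\le k$ clusters and have the same $\sigma^2\le8N$, so \eqref{eq:star} holds. Each closed cluster loses at least $N$ points in any matching, so the distance is at least $2mN$. As $n\le4m(2m+1)N+k$, this is at least $n/(80c^2)$ for large $N$.

\paragraph{Proof of (iii).} Take a star with $N=1$ and $m=\lceil4c^2\rceil$, and move each inner point from $u$ to $3u$. Add a dumbbell with $p=18$, and consider the same two clusterings as in (i). They use $2m+2\le k$ clusters. With the star closed and the dumbbell split, $\sigma=0$ and all points are good. With the star open and the dumbbell merged, $\sigma^2=18$. The centers of the star are then at least $3\ge2c\sigma/\sqrt{2m}$ apart, and only the $2m$ inner points can fail to be good. Now take $H$ large.

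\paragraph{Proof of (iv).} On a line, take $H$ points at each of $\pm1$ and $b$ points at $0$. Add $k-2$ distant single points, so that $n=2H+b+k-2$. Let $b$ be the largest integer for which $b\le\eps n$. Then $b=\lfloor\eps n\rfloor$, and $b\le H/(4c^2)$ for large $H$. Divide the points at $0$ between the left and the right cluster in any way. Then $\sigma^2\le b$, and the gap of each point at $\pm1$ is the distance between the two means. This is at least $1\ge2c\sqrt{b/H}$, so these points are $c$-good. Sending all points at $0$ to the left, or all to the right, gives the two clusterings.

For the last statement, let $S$ be a part of the given partition with the most points at $-1$. Assign a point at $0$ to the right cluster if it lies in $S$, and to the left cluster otherwise. A matching with fewer than $b\le H/4$ errors would have to match $S$ with the left cluster. But then all $b$ points at $0$ are errors. \qed

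\subsection{Optimality for every configuration of centers}

The bound $O(t^2\tau)$ of Theorem~\ref{thm:sdp} cannot be improved by knowing the centers, as soon as $t^2\tau\ge k^2$.

\begin{theorem}\label{thm:instance}
For any distinct vectors $\mu_1,\ldots,\mu_k$ and any $t>0$, there is a point set with two clusterings at distance at least $2t^2\tau-k^2$, both of which have means $\mu_1,\ldots,\mu_k$ and $\|A-C\|\le t$.
\end{theorem}
\begin{proof}
The program defining $\tau$ is strictly feasible. By semidefinite duality, there are $\lambda_{rs}\ge0$, $r<s$, with $\sum\lambda_{rs}=\tau$ and $\sum\lambda_{rs}(\mu_r-\mu_s)^{\otimes2}\preceq I$. Let $N_{rs}=\lfloor t^2\lambda_{rs}\rfloor$. For each pair $r<s$, give $T_r$ exactly $N_{rs}$ points at each of $\mu_r\pm(\mu_s-\mu_r)/2$, and give $T_s$ as many at each of $\mu_s\pm(\mu_s-\mu_r)/2$. Also give each $T_r$ a very large number of points at $\mu_r$. The means are as required, and $E^TE=\sum N_{rs}(\mu_r-\mu_s)^{\otimes2}\preceq t^2I$.

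For the second clustering, exchange, for every pair, the labels of the two groups placed at its midpoint. This changes neither the means nor $E^TE$. The points at the centers force the optimal matching to be the identity, so the distance is $2\sum N_{rs}\ge2t^2\tau-k^2$.
\end{proof}

\section{Application to Distributions with Bounded Variance}

Since Theorem~\ref{thm:sdp} allows outliers and does not involve the cluster sizes, it applies directly to heavy tailed mixtures with arbitrary weights. We use the matrix Chernoff bound~\cite{Tro12}.

\begin{fact}\label{fact:chernoff}
Let $M_1,\ldots,M_n$ be independent positive semidefinite $d\times d$ matrices with $\|M_i\|\le R$ and $\|\sum_i\mathbb EM_i\|\le V$. Then $\|\sum_iM_i\|\le2V$ with probability at least $1-d\,(e/4)^{V/R}$.
\end{fact}

\begin{corollary}
Let $0<\eps,\delta<1$, and let $A$ consist of $n\ge3(d/\eps)\ln(2d/\delta)$ independent samples from a mixture of $k$ distributions with distinct means $\mu_r$ and covariances at most $\kappa^2I$, where $\kappa>0$. With probability at least $1-\delta$, $\Partition(A,\kappa\sqrt{2n})$ misclassifies an $O(\eps+\kappa^2\sum_rD_r^{-2})$ fraction of the samples.
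\end{corollary}
\begin{proof}
Let $E_i$ be the deviation of $A_i$ from the mean of its component. Call $A_i$ an outlier if $|E_i|^2>d\kappa^2/\eps$. This has probability at most $\eps$, by Markov's inequality. By the scalar case of Fact~\ref{fact:chernoff}, there are at most $2\eps n$ outliers, except with probability $\delta/2$. Now let $M_i=0$ for outliers and $M_i=E_i^{\otimes2}$ otherwise, and take $R=d\kappa^2/\eps$ and $V=n\kappa^2$. We get $\|\sum_iM_i\|\le2n\kappa^2$, except with probability $\delta/2$. Apply Theorem~\ref{thm:sdp} and Lemma~\ref{lem:tau}.
\end{proof}

In particular, if the weights are $w_r$ and $|\mu_r-\mu_s|\ge c\kappa(w_r^{-1/2}+w_s^{-1/2})$ for all $r\neq s$, the error fraction is $O(\eps+1/c^2)$. The separation required of two components then depends only on their own weights, and not on $k$ or on the smallest weight in the mixture.

\end{document}
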